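\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sums of Squares on Graphs of Large Chordal Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conical distance of a graph measures how far its partially positive matrices can be from having positive semidefinite completions. Blekherman and Shu showed, for graphs built from series parallel and chordal graphs by clique sums and cones, that it equals $\frac1g(\sec\frac{\pi}{g}-1)$, where $g$ is the length of a shortest induced cycle on at least four vertices. We prove this exact formula for all graphs, as soon as $g$ exceeds an absolute constant. Some such condition is needed, since the formula fails for $g=4$ and $g=5$.
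\end{abstract}
\maketitle

\section{Introduction}

A quadratic form that is nonnegative on $\R^n$ is a sum of squares. On a real variety this can fail, and one may ask by how much. When the variety is the union of the coordinate subspaces given by the cliques of a graph, this is a question about positive semidefinite (PSD) matrix completion \cite{BSV}. Blekherman and Shu \cite{BS} measured the failure by a graph invariant, the conical distance. In this paper we compute it for every graph without short holes, where a \emph{hole} is an induced cycle of length at least $4$.

\subsection{Approximate Matrix Completion}
Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} proved that positivity on cliques guarantees a PSD completion exactly when the graph is chordal, that is, has no holes. Blekherman and Shu found the conical distance of cycles. Using the cycle completability theorem of \cite{BJL}, they then showed that a graph has the same conical distance as its shortest hole if it belongs to the class $\mathcal G$ generated from series parallel and chordal graphs by clique sums and cones. Shu \cite{Shu} extended the equality to thickenings of triangle-free series parallel graphs, in which edges are replaced by chordal graphs, and gave upper bounds for other thickened graphs. He also observed that the equality is false for the Petersen graph.

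These results depend on a given decomposition of the graph. We assume no decomposition, and no bound on the number of vertices, the clique number or the treewidth. It turns out that exceptions like the Petersen graph always have a short hole.

\subsection{Sparse Semidefinite Programs}
A sparse semidefinite program can be relaxed by imposing positivity only on the cliques of its sparsity graph. The error is controlled by the conical distance \cite{BS}. Our theorem gives the best possible form of this error bound for every sparsity graph without short holes; see Section~\ref{sec:sdp}.

\subsection{Results in Detail}
\subsubsection{Definitions}
A \emph{partial matrix} on a finite graph $G=(V,E)$ is a real symmetric matrix specified only on the diagonal and on $E$. Let $\Pos(G)$ be the cone of partial matrices that are PSD on every clique, and let $\Sigma(G)$ be the cone of those with a PSD completion. These are the nonnegative quadratic forms and the sums of squares on the variety above. The \emph{conical distance} is
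\[
\eps(G)=\min\{\eps\ge0:\ A+\eps\tr(A)I\in\Sigma(G)\text{ for all }A\in\Pos(G)\}.
\]
The \emph{chordal girth} of $G$ is the length of its shortest hole, or $\infty$ if there is none. Put
\[
\eps_g=\frac1g\left(\frac1{\cos(\pi/g)}-1\right).
\]
Then $\eps_g\ge\pi^2/(2g^3)$ and $g^3\eps_g\to\pi^2/2$.

\subsubsection{Main Results}
\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ such that every graph $G$ of finite chordal girth $g\ge g_0$ satisfies
\[
\eps(G)=\frac1g\left(\frac1{\cos(\pi/g)}-1\right).
\]
\end{theorem}

Example~\ref{ex:small} shows that necessarily $g_0\ge6$. Our proof is by contradiction along a sequence of graphs and gives no numerical value for $g_0$. We do not know whether $g_0=6$ works.

The lower bound in Theorem~\ref{thm:main} is in \cite{BS}. For the upper bound, we attach a probability measure to a minimal counterexample, and show in Section~\ref{sec:convex} that balls of radius proportional to $g$ have measure bounded away from zero. There are then three steps.
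\begin{enumerate}
\item A minimal counterexample has no induced wheel (Theorem~\ref{thm:wheel}).
\item It is a cyclic arrangement of sets of bounded diameter (Theorems~\ref{thm:cells} and~\ref{thm:cycle}).
\item The arrangement may have slightly fewer than $g$ members. It can be recut into exactly $g$ layers with no loss, which gives the exact constant (Section~\ref{sec:exact}).
\end{enumerate}

\section{Extremal Pairs and Problem Setup}

\subsection{Conventions and Known Facts}
We identify a set of vertices with the subgraph it induces. We write $N(v)$ for the set of neighbors of $v$, $N^r[X]$ for the set of vertices within distance $r$ of $X$, and $N[X]=N^1[X]$. A \emph{wheel} is a hole together with a vertex adjacent to all of it. A vertex is \emph{simplicial} if its neighbors form a clique. The diagonal indicator matrix of $U\subseteq V$ is $I_U$. We use the following facts.

\begin{enumerate}
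\item[(K1)] If $G$ is chordal, then $\Pos(G)=\Sigma(G)$ \cite{GJSW}.
\item[(K2)] The cycle of length $g\ge4$ has conical distance $\eps_g$, and passing to an induced subgraph does not increase the conical distance \cite{BS}.
\item[(K3)] If $G$ is the union of two induced subgraphs that meet in a (possibly empty) clique, then a partial matrix is PSD completable if its restrictions to both are \cite{BS}.
\item[(K4)] If $v$ is adjacent to all other vertices, then every element of $\Pos(G)$ is the sum of an element of $\Sigma(G)$ and an element of $\Pos(G-v)$ padded with zeros \cite{BS}. Consequently, if every vertex outside $U$ is adjacent to all other vertices, then $A+\eps(U)\tr(A|_U)I_U\in\Sigma(G)$ for all $A\in\Pos(G)$.
\item[(K5)] A chordal graph is complete or has two nonadjacent simplicial vertices \cite{Dirac}. Contracting an edge preserves chordality.
\end{enumerate}

\subsection{Duality}
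The cone $\Sigma(G)$ is closed. Its dual $\Sigma^*(G)$, for the pairing $\langle A,Y\rangle=\sum_{u,v}A_{uv}Y_{uv}$, consists of the PSD matrices that vanish on nonedges. Thus $\eps(G)$ is the least $\eps\ge0$ such that
\begin{equation}\label{eq:dual}
\langle A,Y\rangle\ge-\eps\tr(A)\tr(Y)\qquad\text{for all }A\in\Pos(G),\ Y\in\Sigma^*(G).
\end{equation}

\begin{example}\label{ex:small}
Let $M$ be a signed adjacency matrix of a triangle-free $d$-regular graph on $n$ vertices, with $M\succeq-2I$. Taking $A=I-M$ and $Y=I+M/2$ in \eqref{eq:dual} gives $\eps(G)\ge(d-2)/(2n)$. The unsigned Petersen graph gives $\eps(G)\ge1/20>\eps_5$, which confirms Shu's observation. Signing $K_{4,4}$ by a Hadamard matrix gives $\eps(K_{4,4})\ge1/8>\eps_4$.
\end{example}

\subsection{Critical Graphs}
Call $G$ \emph{critical} if $\eps(G)>0$ and every proper induced subgraph has smaller conical distance. By (K3) and (K4), a critical graph is connected, has no separating clique, and has no vertex adjacent to all others.

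Let $G$ be critical and $\eps=\eps(G)$. By compactness there are $A$ and $Y$ of trace $1$ attaining equality in \eqref{eq:dual}. Let $B$ be their entrywise product, with zeros on nonedges, and set
\[
a_u=A_{uu},\qquad a(X)=\sum_{u\in X}a_u,\qquad \En(f)=-\sum_{uv\in E}B_{uv}(f_u-f_v)^2 .
\]
We call $a(X)$ the \emph{weight} of $X$.

\begin{lemma}\label{lem:pair}
We have $Y_{uu}=a_u>0$ for all $u$, and the following hold.
\begin{enumerate}
\item[(a)] $B$ is PSD on every chordal induced subgraph. In particular $|B_{uv}|\le a_ua_v$.
\item[(b)] $f^\intercal Bf\ge-\eps(\sum_ua_uf_u)^2$ for all $f\ge0$.
\item[(c)] $f^\intercal Bf=\En(f)-\eps\sum_ua_uf_u^2$ for all $f$.
\item[(d)] If $N[u]\subseteq N[v]$, then $B_{uv}\ge0$.
\item[(e)] If $E'\subseteq E$ meets every clique in a (possibly empty) edge cut of that clique, then $\sum_{uv\in E'}B_{uv}\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A_{uu}Y_{uu}=0$, then deleting $u$ preserves $\langle A,Y\rangle$ and increases neither trace, contrary to criticality. A substitution $(A,Y)\mapsto(DAD,D^{-1}YD^{-1})$ with $D$ diagonal makes both diagonals equal to $\sqrt{A_{uu}Y_{uu}}$. So \eqref{eq:dual} gives $\sum_u\sqrt{A_{uu}Y_{uu}}\ge1$, and equality in Cauchy--Schwarz gives $A_{uu}=Y_{uu}$.

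Part (a) follows from (K1) and the Schur product theorem. For (b), multiply row and column $u$ of both matrices by $\sqrt{f_u}$ and use \eqref{eq:dual}. Equality holds in (b) at $f=\one$, so differentiating there gives $B\one=-\eps a$. This implies (c).

For (d), let $u\ne v$ and $T=I+te_ve_u^\intercal$. Every maximal clique containing $u$ contains $v$, so $T^\intercal AT$ is a well-defined element of $\Pos(G)$. Also $T^{-1}YT^{-\intercal}\in\Sigma^*(G)$. The pairing is unchanged, and the product of the traces becomes $1+2t(A_{uv}-Y_{uv})+O(t^2)$. This is at least $1$ for all $t$, so $A_{uv}=Y_{uv}$.

For (e), changing the signs of $A$ on $E'$ gives another element of $\Pos(G)$ of trace $1$. Its pairing with $Y$ is $-\eps-4\sum_{uv\in E'}B_{uv}$.
\end{proof}

\section{Convex Sets in Graphs}\label{sec:convex}

In this section $G$ has chordal girth at least $g\ge5$.

\subsection{Ears and Convexity}
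An \emph{ear} of $X\subseteq V$ is an induced path with at least two edges, with its ends in $X$ and its interior outside $X$. We call $X$ \emph{$t$-convex} if it has no ear of length at most $t$, and \emph{convex} if it has no ear. Equivalently, $X$ is $t$-convex if two of its vertices are equal or adjacent whenever they are joined by a walk of length at most $t$ with interior outside $X$. This is a truncated form of the monophonic convexity studied by Farber and Jamison \cite{FJ}.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[(a)] If $X$ is $3$-convex and $u\notin X$, then $N(u)\cap X$ is a clique. If $u,v\notin X$ are adjacent, then one of $N(u)\cap X$ and $N(v)\cap X$ contains the other.
\item[(b)] If $X$ is $t$-convex, $t\le g-2$ and $P\subseteq X$, then $X\cup N[P]$ is $(t-2)$-convex.
\item[(c)] If $S$ induces a connected graph of diameter at most $d$, then $N[S]$ is $(g-d-3)$-convex. If $G$ is chordal, then $N[S]$ is convex.
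\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion is $2$-convexity. If $p,q\in X$ with $p\in N(u)\setminus N(v)$ and $q\in N(v)\setminus N(u)$, then $p$ and $q$ are adjacent, and $p,u,v,q$ is a hole of length $4$.

(b) Take an ear of $X\cup N[P]$ of length at most $t-2$, with ends $x,y$. At each end outside $X$, extend it by an edge into $P$. The ends of the resulting walk are equal or adjacent. Hence $x$ and $y$ are joined by an induced path of length at most $3$ with interior in $P$. The interior of the ear has no neighbor in $P$, so we obtain a hole of length at most $t+1<g$.

(c) An ear of length $t$, together with a shortest path through $S$ between its ends, is a hole of length at most $t+d+2$.
\end{proof}

The next lemma is due to Abrishami, Knappe and Kobler \cite{AKK}. We include a short proof.

\begin{lemma}\label{lem:balls}
If $G$ has no wheel and $2r+2\le g$, then every ball $N^r[v]$ is chordal.
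\end{lemma}

\begin{proof}
Otherwise choose a hole $C$ in the ball minimizing $\sum_{c\in C}d(v,c)$. Let $s$ be the largest of these distances. The set $X=N^{s-1}[v]$ is $3$-convex by Lemma~\ref{lem:convex}(c). Choose $c\in C\setminus X$ with $N(c)\cap X$ minimal under inclusion, and choose $p\in N(c)\cap X$. By Lemma~\ref{lem:convex}(a), both neighbors of $c$ on $C$ lie in $N[p]$. They are nonadjacent, so neither is $p$, and $p\notin C$. Since there is no wheel, $p$ has a nonneighbor on $C$. Thus $(C\setminus\{c\})\cup\{p\}$ contains a hole with a smaller distance sum.
\end{proof}

\subsection{Chains and Their Weights}
A \emph{chain of length $r$} is a sequence of nonempty sets $D_0\supseteq\dots\supseteq D_r$ such that, whenever $u\in D_{j+1}$ is adjacent to $v\notin D_j$, one of $N[u]$ and $N[v]$ contains the other. The balls $D_j=N^{r-j}[v]$ are an example. Others come from a refinement in the spirit of lexicographic breadth-first search \cite{RTL}.

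\begin{lemma}\label{lem:chain}
Let $X\ne V$ be $t$-convex, where $2r+1\le t\le g-2$. There is a chain of length $r$ with $D_0=V\setminus X$ such that $X_j=V\setminus D_j$ is $(t-2j)$-convex and all vertices of $D_{j+1}$ have the same neighbors in $X_j$.
\end{lemma}

\begin{proof}
Given $D_j$, let $H$ be minimal under inclusion among the sets $N(u)\cap X_j$ with $u\in D_j$. Put $D_{j+1}=\{u\in D_j:N(u)\cap X_j=H\}$. Then $X_{j+1}=X_j\cup N[X_j\setminus H]$, so Lemma~\ref{lem:convex}(b) gives the convexity.

Let $u\in D_{j+1}$ and $v\in H$. By Lemma~\ref{lem:convex}(a), $H$ is a clique. By the same lemma and minimality, every neighbor of $u$ in $D_j$ is adjacent to all of $H$. Therefore $N[u]\subseteq N[v]$.
\end{proof}

\begin{lemma}\label{lem:volume}
If $G$ is critical and a chain of length $r$ has $a(D_0)\le1/2$, then $a(D_0)\ge\eps(G)(r/31)^3$.
\end{lemma}

\begin{proof}
We use an iteration of De Giorgi type. Write $\eps=\eps(G)$, $M_j=a(D_j)$, $M_{r+1}=0$ and $m_j=M_j-M_{j+1}$. For $J\subseteq\{0,\dots,r-1\}$ let $f=\sum_{j\in J}\one_{D_{j+1}}$. Then
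\begin{equation}\label{eq:poincare}
\frac\eps2\sum_ua_uf_u^2\le\En(f)\le\sum_{j\in J}m_jm_{j+1}.
\end{equation}
The first inequality follows from Lemma~\ref{lem:pair}(b,c) and Cauchy--Schwarz. The second follows from Lemma~\ref{lem:pair}(a,d), because an edge with $B_{uv}<0$ cannot skip a layer of the chain.

Taking $J=\{j\}$ gives $M_j\ge\eps/2$ for $j<r$. So for $i<r$,
\[
s:=\lceil(32M_i/\eps)^{1/3}\rceil\le2(32M_i/\eps)^{1/3}.
\]
Suppose $i+s\le r$. At least $s/2$ indices $j\in[i,i+s)$ satisfy $m_j+m_{j+1}\le4M_i/s$. With these indices as $J$, we have $f=|J|$ on $D_{i+s}$, and \eqref{eq:poincare} gives
\[
M_{i+s}\le\frac{16M_i^2}{\eps s^3}\le\frac{M_i}2.
\]
Start at $i=0$ and repeat until the index reaches or passes $r$. This gives
$r\le\sum_{l\ge0}2(32\cdot2^{-l}M_0/\eps)^{1/3}\le31(M_0/\eps)^{1/3}$.
\end{proof}

\subsection{A Sequence of Counterexamples}\label{sec:sequence}
Let $\eps^*(g)$ be the supremum of $\eps(G)$ over graphs of chordal girth at least $g$. It suffices to take the supremum over critical graphs. In such a graph, apply Lemma~\ref{lem:chain} to a single vertex to obtain a chain of length $2r$, where $r=\lfloor(g-3)/4\rfloor$. Both $D_r\supseteq\dots\supseteq D_{2r}$ and $X_r\supseteq\dots\supseteq X_0$ are chains, and one starts with weight at most $1/2$. By Lemma~\ref{lem:volume} and (K2),
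\[
\kappa:=\limsup_{g\to\infty}g^3\eps^*(g)\quad\text{satisfies}\quad \pi^2/2\le\kappa<\infty .
\]

Suppose that Theorem~\ref{thm:main} is false. By (K2), $\eps^*(g)>\eps_g$ for infinitely many $g$. Then there is a sequence of integers $g\to\infty$ and critical graphs $G$ of chordal girth at least $g$ such that
\begin{equation}\label{eq:standing}
\eps:=\eps(G)>\eps_g\qquad\text{and}\qquad g^3\eps\to\kappa .
\end{equation}
Indeed, if $\kappa>\pi^2/2$, the second condition eventually implies the first, and if $\kappa=\pi^2/2$, the first implies the second.

\textbf{From here to the end of Section~\ref{sec:exact}, $G$ runs through this sequence and $g$ is large.} Asymptotic notation refers to the sequence and is uniform over the vertices and sets involved. A set is \emph{bounded} if the distances in $G$ between its vertices are $O(1)$. Lemmas~\ref{lem:chain} and~\ref{lem:volume} give the following.

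\begin{corollary}\label{cor:volume}
Fix $\eta>0$. Every ball of radius at least $\eta g$, and every nonempty set with $\eta g$-convex complement, has weight $\Omega(1)$. In particular, a set with pairwise distances at least $\eta g$ has $O(1)$ elements, and $G$ is covered by $O(1)$ balls of radius $\eta g$.
\end{corollary}

Let $\rho=\lfloor g/100\rfloor$, and fix a maximal set $Z\subseteq V$ with pairwise distances greater than $\rho$. Then $k:=|Z|=O(1)$, and every vertex is within distance $\rho$ of $Z$.

\section{Excluding Wheels}

\begin{theorem}\label{thm:wheel}
The graphs in \eqref{eq:standing} have no wheels.
\end{theorem}

We first show that neighborhoods have small weight. This will let us move away from any sufficiently convex set.

\subsection{Completing on a Convex Set}
\begin{lemma}\label{lem:light}
If $X\neq V$ is $(g-O(1))$-convex, then $a(X)=o(1)$. In particular, $a(N[v])=o(1)$ for every vertex $v$.
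\end{lemma}

\begin{proof}
In the chain of Lemma~\ref{lem:chain}, choose $j\le\sqrt g$ such that $S=D_j\setminus D_{j+1}$ has weight $o(1)$. Put $D=D_{j+1}$ and $X'=X_j\cup S=V\setminus D$. Let $H$ be the common neighborhood in $X_j$ of the vertices of $D$. The set $X'$ is $t$-convex with $t=(1-o(1))g\le g$, so $a(D)=\Omega(1)$. We will show that
\begin{equation}\label{eq:split}
1\le a(X')^2+a(D)^2+o(1).
\end{equation}
Since $a(X')+a(D)=1$, this gives $a(X)\le a(X')=o(1)$.

We begin by thinning $S$ at random. Independently for each $u\in S$ with $a_u<\eps$, let $f_u=\eps/a_u$ with probability $a_u/\eps$, and let $f_u=0$ otherwise. Put $f_u=1$ at all other vertices. The nonnegative random variables
\[
\beta=\sum_{u\in S}a_uf_u\qquad\text{and}\qquad \eps^{-1}f^\intercal Bf+\Big(\sum_ua_uf_u\Big)^2
\]
have expectations $a(S)$ and $(1+\eps^{-1})\sum_ua_u^2\operatorname{Var}(f_u)\le(1+\eps)a(S)$. Fix an outcome in which both are $o(1)$. Multiply row and column $u$ of $A$ and $Y$ by $\sqrt{f_u}$, and delete the vertices with $f_u=0$, keeping the names of our sets. The new matrices $A_1,Y_1$ both have diagonal $(a_uf_u)$, and
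\[
\langle A_1,Y_1\rangle=-(1+o(1))\eps,\qquad \eps|S|\le\beta=o(1).
\]
Their common trace on $X'$ is $x=1-a(D)+o(1)$.

Let $G^+$ be obtained by making $X'$ a clique. A new hole consists of an ear of $X'$ and one new edge, so $G^+$ has chordal girth at least $t$. By convexity, a clique of $G^+$ that meets $D$ is a clique of $G$. By (K2), the restriction of $A_1+\eps xI_{X'}$ to $X'$ has a PSD completion. Filling in its entries gives $A_2\in\Pos(G^+)$ with
\[
\langle A_2,Y_1\rangle=\eps(x^2-1+o(1)).
\]
On $U=S\cup D$, both $A_2$ and $Y_1$ have trace $a(D)+o(1)$. This is where we use $\eps|S|=o(1)$.

The graph $G^+$ is the union of the clique $X'$ and the subgraph on $U\cup H$, and each vertex of $H$ is adjacent to all others. By (K4) and (K3),
\[
A_2+\eps^*(t)\tr(A_2|_U)I_U\in\Sigma(G^+).
\]
Pair this with $Y_1$. Since \eqref{eq:standing} implies $\eps^*(t)\le(1+o(1))\eps$, we obtain \eqref{eq:split}.

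Finally, $N[v]$ is $(g-3)$-convex, and it is a proper subset because $G$ is critical.
\end{proof}

\begin{lemma}\label{lem:escape}
Fix $\eta>0$. Let $X$ be a nonempty $t$-convex set, where $\eta g\le t\le g-2$, and let $w\notin X$. For each integer $0\le j\le t/4$ there is a vertex $w'$ with $d(w',X)>j$ and $d(w,w')\le3j$.
\end{lemma}

\begin{proof}
The sets $N^i[X]$ with $i\le t/4$ are $t/2$-convex, so it suffices to treat $j=1$ and iterate. We may assume $w\in N[X]$. Choose a minimal nonempty set $H\subseteq N(w)\cap X$ of the form $N(u)\cap X$ with $u\notin X$. Let $D=\{u\notin X:N(u)\cap X=H\}$. Every vertex of $D$ is within distance $2$ of $w$, so we are done if $D$ has a neighbor outside $N[X]$.

Suppose it has none. The complement of the $(t-2)$-convex set $X\cup N[X\setminus H]$ is $D\cup(V\setminus N[X])$, and there are no edges between these two parts. Thus $V\setminus D$ is $(t-2)$-convex, and $a(D)=\Omega(1)$. But $D\subseteq N[h]$ for $h\in H$, contradicting Lemma~\ref{lem:light}.
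\end{proof}

Taking $X$ to be a single vertex shows that balls of radius $O(1)$ are proper subsets of $V$. By Lemmas~\ref{lem:convex}(c) and~\ref{lem:light},
\begin{equation}\label{eq:bounded}
\text{every bounded set has weight }o(1).
\end{equation}

\subsection{Hulls of Geodesics}
\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
Fix a vertex $h$. We will place $N[h]$ inside a chordal set. For each $z\in Z$ with $d(h,z)\le5\rho$, choose a geodesic from $h$ to $z$, and let $S$ be the union of these geodesics. The set $N[S]$ is $(g-10\rho-3)$-convex.

We have $N^4[h]\subseteq N[S]$. Otherwise Lemma~\ref{lem:escape} gives $w'$ with $d(w',S)>\rho$ and $d(h,w')\le3\rho+4$. A point of $Z$ within distance $\rho$ of $w'$ then belongs to $S$, which is impossible.

Let $t=\lfloor g/(100k)\rfloor$. Starting from $S$, add ears of length at most $t$, one at a time, until a $t$-convex set $X$ is reached. Then $X\subseteq N[S]$, since $N[S]$ is $t$-convex. Also $N[h]\subseteq X$, since otherwise Lemma~\ref{lem:escape} gives a vertex of $N^4[h]$ outside $N[X]\supseteq N[S]$. It remains to prove that $X$ is chordal.

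Suppose not. List the vertices of $X$ by traversing the geodesics outwards from $h$, and then the ears in the order they were added, omitting repetitions. Let $W$ be the shortest initial segment that contains a hole, and let $u$ be its last vertex. Every vertex of $W$ is within distance $5\rho+1$ of $h$ inside $W$. The chordal graph $W-u$ has at most $k+2$ simplicial vertices. Indeed, apart from $h$, the far ends of the geodesics, and the predecessor of $u$ on the current path, each of its vertices is interior to an induced path in $W-u$.

Choose a clique $H\subseteq W$, possibly empty, maximal subject to the condition that
\[
\Lambda=\{v\in W\setminus H: v\text{ is adjacent to all of }H\}
\]
contains a hole. Then $\Lambda$ has no wheel, and all its holes pass through $u$. By Lemma~\ref{lem:balls}, the graph $\Lambda$ has a geodesic $P$ of length $\lfloor g/2\rfloor$. In particular $\Lambda\ne W$, so $H\ne\emptyset$.

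The set $(H\cup\Lambda)-u$ is an intersection of closed neighborhoods in the chordal graph $W-u$, so it is convex there. Hence each component of $W\setminus(H\cup\Lambda)$ attaches to the rest of $W-u$ along a clique. By (K5), the component contains a simplicial vertex of $W-u$. There are therefore at most $k+2$ components. Also $|S\cap\Lambda|\le3k$, because a geodesic has at most three vertices in the neighborhood of a given vertex of $H$.

Let $S_0\subseteq\Lambda$ consist of $u$, the set $S\cap\Lambda$, and one vertex from each attaching clique that meets $\Lambda$. Then $|S_0|\le4k+3$. While two components of this set are within distance $t+2$ in $\Lambda$, add a shortest path between them. The resulting set $S_1$ has
\[
|S_1|\le(4k+3)(t+2)\le g/10 .
\]
The set $X_1=N[S_1]\cap\Lambda$ is $t$-convex in $\Lambda$: the ends of a short ear would be adjacent to the same component of $S_1$, contrary to Lemma~\ref{lem:convex}(c). Put $D=\Lambda\setminus X_1$. By construction, $D$ is disjoint from $S$, and all its neighbors in $W$ lie in $H\cup\Lambda$. Since $X_1$ contains at most $3|S_1|$ vertices of $P$, we have $|D|\ge g/5>t+1$.

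Let $Q$ be the first added ear that meets $D$. Its ends are not in $D$. It lies entirely in $W$, for otherwise $D\subseteq Q$. Take a maximal subpath of $Q$ in $D$ and extend it by one vertex in each direction along $Q$. The ends of this induced path lie in $H\cup X_1$. They are nonadjacent, so neither lies in $H$. We have found an ear of $X_1$ in $\Lambda$ of length at most $t$, a contradiction.
\end{proof}

\section{Reduction to a Cycle of Cells}

\subsection{Contracting to a Graph of Large Girth}
By Theorem~\ref{thm:wheel} and Lemma~\ref{lem:balls}, all balls of radius at most $g/2-1$ in $G$ are chordal. General decompositions of such graphs are studied in \cite{AK}. We need a partition of the vertices, which we obtain from a version of the layering partition in \cite{CD}.

\begin{theorem}\label{thm:cells}
The set $V$ has a partition into bounded connected sets $V_x$, called cells, such that the simple graph $\Gamma$ obtained by contracting them has the following properties.
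\begin{enumerate}
\item[(a)] $\Gamma$ has girth at least $g-O(1)$, minimum degree at least $2$, and $O(g)$ edges. Only $O(1)$ edges meet vertices of degree greater than $2$.
\item[(b)] The union of the cells of an induced forest in $\Gamma$ is chordal.
\item[(c)] If $u\in V_x$ and $v\in V_y$, then $d_G(u,v)\le d_\Gamma(x,y)+O(1)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:forest}
Suppose that a graph is partitioned into connected cells whose contraction is a forest. If it has a hole, then it has one in the union of the cells within distance $2$ of a single cell.
\end{lemma}

\begin{proof}
Root the tree over which the hole lies, and take a vertex $u$ of the hole in a deepest cell. We may assume that this cell has a grandparent $V_x$ and that the hole meets $V_x$, since otherwise the hole is already as required. Follow the hole from $u$ in both directions until it first meets $V_x$, and join the two ends inside $V_x$. This gives a walk between the two neighbors of $u$ on the hole whose interior avoids $N[u]$. Shorten it to an induced path and add $u$.
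\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Begin with the components of the level sets of $d(\cdot,Z)$ as cells, and let $\Gamma_0$ be their contraction. The levels of adjacent cells differ by $1$, so $\Gamma_0$ is bipartite.

Distances in $G$ within a cell are less than $4k$. Otherwise a cell of level $r\ge1$ contains a path that starts at some $u$, stays in $N^{4k}[u]$, and has vertices at distances $0,4,\dots,4k$ from $u$. Two of these vertices, $p$ and $q$, have a common nearest point $z\in Z$. The path lies in the chordal ball $N^{r+8k}[z]$ and avoids its convex subset $N^{r-1}[z]$. Neighbors of $p$ and $q$ in that subset are therefore equal or adjacent. So $d(p,q)\le3$, a contradiction.

Lemma~\ref{lem:forest} now gives (b) for $\Gamma_0$. As $G$ is not chordal, $\Gamma_0$ has a cycle. Let $\gamma\ge4$ be its girth. By (K5), the union of the cells of a shortest cycle is not chordal. It therefore contains two vertices at distance at least $\lfloor g/2\rfloor$ in $G$, and so $\gamma=\Omega(g)$.

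By Corollary~\ref{cor:volume}, $\Gamma_0$ is covered by $O(1)$ balls of radius less than $(\gamma-2)/4$. Take a breadth-first spanning forest rooted at their centers. No further edge joins two vertices of one tree, and at most one edge joins any two trees. Hence
\begin{equation}\label{eq:excess}
|E(\Gamma_0)|-|V(\Gamma_0)|=O(1).
\end{equation}
All but $k$ cells have a neighbor of lower level. By \eqref{eq:excess}, all but $O(1)$ edges therefore join a cell to its \emph{unique} lower neighbor. A path made of such edges consists of at most two monotone pieces. Each piece lifts to a path of the same length in $G$, by starting in its top cell and walking towards $Z$. Since cells are bounded, (c) follows for $\Gamma_0$. Applying (c) to the two distant vertices found above gives $\gamma\ge g-O(1)$.

The graph $\Gamma_0$ consists of a subgraph $\Gamma$ of minimum degree at least $2$ with rooted trees attached. Let $F$ be the union of the cells of the tree rooted at $x$, including $V_x$. It is chordal, and $N[V_x]\cap F$ is convex in it. A component of $F\setminus N[V_x]$ would be separated from $V_x$ by a clique of $G$. Thus $F\subseteq N[V_x]$, and we may take $F$ as the new cell of $x$. Properties (b) and (c) persist.

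The bound on edges at vertices of degree greater than $2$ follows from \eqref{eq:excess}. So $\Gamma$ is a union of $O(1)$ \emph{threads}, meaning maximal paths, possibly closed, whose interior vertices have degree $2$. Its diameter is $O(k\rho)=O(g)$, so it has $O(g)$ edges.
\end{proof}

\subsection{The Contracted Graph Is a Cycle}
\begin{theorem}\label{thm:cycle}
The graph $\Gamma$ is a cycle.
\end{theorem}

We turn $\Gamma$ into a metric graph with a measure. Put $m_x=a(V_x)$, and for an edge $e=xy$ put
\[
c_e=-\sum_{u\in V_x,\,v\in V_y}B_{uv}.
\]
Every clique of $G$ lies in at most two cells, so $c_e\ge0$ by Lemma~\ref{lem:pair}(e). Lemma~\ref{lem:pair}(a,c), applied to $\one_{V_x}$, gives $\sum_{e\ni x}c_e\le m_x^2+\eps m_x$. At a vertex of degree $2$ we therefore have $\sum_{e\ni x}\sqrt{c_e/2}\le m_x+\eps$. Over all other vertices these sums total $o(1)$, by \eqref{eq:bounded}. So we can choose numbers $m_{x,e}$, for $x\in e$, with
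\[
m_{x,e}\ge\sqrt{c_e/2}+g^{-2},\qquad \sum_{e\ni x}m_{x,e}\ge m_x,\qquad \sum_x\sum_{e\ni x}m_{x,e}=1+o(1).
\]
Give $e=xy$ the mass $\mu_e=m_{x,e}+m_{y,e}$ and the length $\ell_e=\sqrt{2\eps/\mu_e}=O(g^{-1/2})$. Let $\mu$ be the measure that spreads $\mu_e$ uniformly over $e$.

\begin{lemma}\label{lem:dirichlet}
If $f:\Gamma\to[0,1]$ is $O(1)$-Lipschitz and vanishes somewhere on each cycle, then $\int(f'^2-f^2)\,d\mu\ge-o(1)$.
\end{lemma}

\begin{proof}
The variation of $f$ on any edge is at most some $\eta=o(1)$. The vertices where $\bar f=\max(f-\eta,0)$ is positive induce a forest. Theorem~\ref{thm:cells}(b) and Lemma~\ref{lem:pair}(a,c) give
\[
\sum_{e=xy}c_e(\bar f(x)-\bar f(y))^2\ge\eps\sum_xm_x\bar f(x)^2=\eps\Big(\int f^2\,d\mu-o(1)\Big).
\]
Since $c_e\le\mu_e^2/2$, Cauchy--Schwarz bounds the term of $e$ on the left by $\frac12\mu_e\ell_e^2\int_ef'^2\,d\mu=\eps\int_ef'^2\,d\mu$.
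\end{proof}

Our test functions will be cosines along a shortest cycle, damped away from the cycle by the following factor.

\begin{lemma}\label{lem:profile}
Let $\chi(u)=2/(2+\cos u)$. For $0\le u\le\pi/2$,
\[
\Psi(u):=\int_0^u\Big[\big(\chi'(u)\sin s+\chi(u)\cos s\big)^2-\chi(u)^2\sin^2s\Big]ds\le\frac{11}{24}u .
\]
\end{lemma}

\begin{proof}
Write $y=\cos u$. Integration gives $\Psi=\frac12(u-y\sin u)\chi'^2+\chi\chi'\sin^2u+\chi^2y\sin u$, so
\[
(2+y)^4\Psi=2u(1-y^2)+(8+18y+8y^2+2y^3)\sin u .
\]
The function $u-3\sin u/(2+y)$ has derivative $(1-y)^2/(2+y)^2$, so $\sin u\le u(2+y)/3$. Hence
\[
(2+y)^4\Psi\le\frac u3(22+44y+28y^2+12y^3+2y^4)
=\frac u3\Big(\frac{11}8(2+y)^4-5y^2+y^3+\frac58y^4\Big).
\]
The claim follows since $0\le y\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $C$ be a cycle of least metric length. Write this length as $\pi/\omega$, let $L\ge g-O(1)$ be the number of edges of $C$, and let $\sigma=\mu(C)$. Jensen's inequality gives $\pi/\omega\ge L\sqrt{2\eps L/\sigma}$. As $\eps\ge\pi^2/(2g^3)$,
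\begin{equation}\label{eq:omega}
\omega^2\le(g/L)^3\sigma\le\sigma+o(1).
\end{equation}

We claim that $\omega=\Omega(1)$. Suppose $\omega\to0$ along a subsequence. Every cycle contains a thread of length $\Omega(1/\omega)$. In each such thread choose a segment of length $2$ and measure $O(\omega)$. Let $f$ be the distance to the set of their midpoints, truncated at $1$. Then $\int f'^2d\mu=o(1)$ and $\int f^2d\mu=1-o(1)$, contrary to Lemma~\ref{lem:dirichlet}. This proves the claim, and $\sigma=\Omega(1)$ follows from \eqref{eq:omega}.

Multiply all lengths by $\omega$, so that $C$ has length $\pi$, and use a dot for derivatives in the new metric. Two points are now joined by at most one path of length less than $\pi/2$, and open balls of radius $\pi/2$ are trees. If $z\in C$ and $d(z,x)<\pi/2$, the geodesic from $z$ to $x$ cannot return to $C$ after leaving it, as that would create a shorter cycle. Let $t$ be the length of its part outside $C$, and define
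\[
f_z(x)=\chi(u)\sin s,\qquad u=\frac\pi2-t,\quad s=\frac\pi2-d(z,x).
\]
Set $f_z(x)=0$ if $d(z,x)\ge\pi/2$. Lemma~\ref{lem:dirichlet} applies to $f_z$, with $f_z'^2=\omega^2\dot f_z^2$. We average it over $z$ uniform on $C$.

On $C$ we have $f_z=\cos d(z,\cdot)$, so $\omega^2\dot f_z^2-f_z^2$ has mean $(\omega^2-1)/2$.

Now let $x$ be interior to an edge outside $C$. List the paths from $x$ to $C$ that have length less than $\pi/2$ and meet $C$ only at their ends. Write their lengths as $\pi/2-u_j$. The points $z$ whose geodesic to $x$ has length less than $\pi/2$ and uses path $j$ form an arc of length $2u_j$. These arcs are disjoint, so $\sum_ju_j\le\pi/2$. As $x$ moves, $u$ and $s$ change at the same unit rate. Thus the mean of $\dot f_z^2-f_z^2$ at $x$ is
\[
\frac2\pi\sum_j\Psi(u_j)\le\frac{11}{24}.
\]
Since $\omega^2\le1+o(1)$, the mean of $\omega^2\dot f_z^2-f_z^2$ at $x$ is at most $\frac{11}{24}\omega^2+o(1)$.

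Integrating against $\mu$ gives
\begin{equation}\label{eq:average}
\sigma(\omega^2-1)+\frac{11}{12}\omega^2(1-\sigma)\ge-o(1).
\end{equation}
By \eqref{eq:omega}, this implies $\sigma(1-\sigma)\le o(1)$, so $\sigma\to1$. Then \eqref{eq:average} gives $\omega^2\ge1-o(1)$, and \eqref{eq:omega} gives $L\le(1+o(1))g$.

Suppose $\Gamma\ne C$, and return to counting edges. There is a path of $\lceil g/5\rceil$ edges starting on $C$ with an edge outside $C$. Its far end is at distance $\lceil g/5\rceil$ from $C$, since a shorter return would create a cycle with at most $2\lceil g/5\rceil+L/2=(0.9+o(1))g$ edges. A ball of radius $g/10$ in $G$, centered in the cell of this end, avoids the cells of $C$. It has weight $\Omega(1)$ by Corollary~\ref{cor:volume}, contradicting $\sigma\to1$.
\end{proof}

\section{The Exact Conical Distance}\label{sec:exact}

\subsection{Quadratic Forms on a Cycle}
Part (b) of the next lemma is a dual version of the computation for cycles in \cite{BS}, and uses the same planar vector configurations and convexity idea. Part (a) describes near equality.

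\begin{lemma}\label{lem:form}
Let $g-O(1)\le n=O(g)$, and let $c_i,m_i\ge0$ for $i\in\Z/n$, with $\sum_im_i=1$. Suppose that
\[
F(x)=\sum_ic_i(x_i-x_{i+1})^2-\eps\sum_im_ix_i^2
\]
is nonnegative on the hyperplane $x_j=0$ for all but $O(1)$ indices $j$. Let $q_i=\sqrt{F(e_i)}$, and suppose that $\sum_iq_i\le1+O(1/g)$.
\begin{enumerate}
\item[(a)] We have $n=g+O(1)$, $\sum_iq_i\ge1-O(1/g)$, and $q_i=\Theta(1/g)$ for every $i$. All but $O(1)$ indices satisfy $|2g^2c_i-1|\le0.01$.
\item[(b)] If $n=g$, then $\sum_iq_i>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q_i^2=c_{i-1}+c_i-\eps m_i$, so $\sum_iq_i^2=2\sum_ic_i-\eps$. Let $r_i\ge0$, and let $\alpha_i\ge0$ have sum $\pi$ and maximum $o(1)$. We claim that
\begin{equation}\label{eq:angles}
\sum_iq_i^2r_i^2\ge2\sum_ic_ir_ir_{i+1}\cos\alpha_i .
\end{equation}
Choose $\theta_i$, for $i\in\Z$, with $\theta_{i+1}-\theta_i=\alpha_i$. For each nonexceptional $j$, evaluate $F$ at the vector $x_i=r_i\sin(\theta_i-\theta_j)$, $j\le i\le j+n$, which vanishes at both ends. The points $(\cos2\theta_j,\sin2\theta_j)$ leave gaps $o(1)$ on the unit circle, so some convex combination of them is zero. With these weights, $\sin(\theta-\theta_j)\sin(\theta'-\theta_j)$ has mean $\frac12\cos(\theta-\theta')$. Averaging the inequalities $F(x)\ge0$ proves \eqref{eq:angles}.

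(a) Let $y_i=g\sqrt{2c_i}$, $\bar y_i=\max(y_i,g^{-1/4})$ and $R=\sum_i\bar y_i^{-2}$. If $R>g$, we may take $r_i=1$ and $\alpha_i=\pi/(R\bar y_i^2)\le\pi g^{-1/2}$ in \eqref{eq:angles}. This gives
\[
\eps\le\sum_ic_i\alpha_i^2\le\frac{\pi^2}{2g^2R}<\eps_g,
\]
contrary to \eqref{eq:standing}. So $R\le g$. Next,
\[
\frac{y_{i-1}+y_i}2\le g\sqrt{c_{i-1}+c_i}\le gq_i+g\sqrt{\eps m_i},
\]
and $g\sum_i\sqrt{\eps m_i}\le g\sqrt{\eps n}=O(1)$. Therefore
\[
\sum_i(\bar y_i^{-2}+2y_i-3)+3(n-g)+2g\Big(1-\sum_iq_i\Big)\le O(1).
\]
Each summand in the first sum is nonnegative, and the other two terms are at least $-O(1)$. So all three terms are $O(1)$. In particular $y_i=\bar y_i=\Theta(1)$ for all $i$. The function $y^{-2}+2y-3$ vanishes only at $y=1$, so only $O(1)$ of the $y_i$ lie outside any fixed neighborhood of $1$. This proves (a).

(b) Suppose $\sum_iq_i\le1$. The function $\phi(q)=\arccos\frac q{q+\eps_g}$ is decreasing and convex, since
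\[
\phi'(q)=-\frac{\sqrt{\eps_g}}{(q+\eps_g)\sqrt{2q+\eps_g}},
\]
and $\phi(1/g)=\pi/g$. With $\bar q_i=(q_i+q_{i+1})/2$, it follows that $\sum_i\phi(\bar q_i)\ge\pi$. Choose $0\le\alpha_i\le\phi(\bar q_i)$ with sum $\pi$; these are $O(1/g)$ by (a). Put $r_i^2=1+\eps_g/q_i$. Since $\log(1+\eps_g/q)$ is convex,
\[
r_ir_{i+1}\ge1+\eps_g/\bar q_i\ge1/\cos\alpha_i .
\]
Now \eqref{eq:angles} gives $\eps\le\eps_g\sum_iq_i\le\eps_g$, a contradiction.
\end{proof}

Number the cells cyclically as $V_i$, $i\in\Z/L$, and apply Lemma~\ref{lem:form}(a) to $f^\intercal Bf$ on functions that are constant on cells. Here $q_i\le m_i$ by Lemma~\ref{lem:pair}(a), and $m_i-q_i\le1-\sum_jq_j$. We conclude that
\begin{equation}\label{eq:sharp}
L=g+O(1),\qquad\text{and every bounded set has weight }O(1/g).
\end{equation}
The remaining difficulty is that $L$ can be less than $g$.

\subsection{Seams}
Unroll the cycle of cells to obtain an infinite cyclic cover $\tilde G$ of $G$, with cells indexed by $\Z$. The \emph{height} $\hgt(u)$ of a vertex is the index of its cell. Let $\tau$ be the deck transformation that adds $L$ to heights. Vertices and edges of $\tilde G$ inherit the numbers $a_u$ and $B_{uv}$, and cliques of $G$ lift to cliques. By Lemma~\ref{lem:forest}, $\tilde G$ is chordal.

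There is an integer $K=O(1)$ such that
\begin{equation}\label{eq:height}
|\hgt(u)-\hgt(v)|\le d(u,v)\le|\hgt(u)-\hgt(v)|+K
\end{equation}
whenever the heights differ by at most $2L$. For differences up to $L/4$, lift a path supplied by Theorem~\ref{thm:cells}(c); it is too short to end at another lift of $v$. For larger differences, concatenate $O(1)$ such paths. Also
\begin{equation}\label{eq:period}
d(u,\tau u)\ge g .
\end{equation}
Indeed, a shortest closed walk in $G$ with nonzero winding number around $\Gamma$ has no repeated vertex and no chord, and is not a triangle. It is therefore a hole.

A \emph{seam} is a triple $(U,P^-,P^+)$ of sets of vertices of $\tilde G$ with these properties.
\begin{enumerate}
\item[(S1)] For some integer $b$, the set $U$ contains all vertices of height at least $b+K+2$ and none of height less than $b$.
\item[(S2)] The sets $P^+\subseteq U$ and $P^-\subseteq V(\tilde G)\setminus U$ are nonempty, and every vertex of $P^+$ is adjacent to every vertex of $P^-$.
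\end{enumerate}
Its \emph{defect} is the sum of $|B_{uv}|$ over the edges that leave $U$ and do not join $P^+$ to $P^-$. Seams exist: take $U=\{\hgt\ge0\}$ and the ends of one edge leaving it. There are finitely many seams up to $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a seam of least defect $\delta$. By \eqref{eq:sharp}, $\delta=O(g^{-2})$. We use it to divide $G$ into $g$ layers, and then find a seam of smaller defect between two of those layers.

\emph{The layers.} The set $\Phi=U\setminus\tau U$ is a fundamental domain for $\tau$. Define
\[
\lambda(u)=\min\{1+d(P^+,u),\,g\}\qquad(u\in\Phi),
\]
and extend by $\lambda(\tau u)=\lambda(u)+g$. By (S2) and \eqref{eq:period}, $d(P^+,\tau P^-)\ge g-1$. So $\lambda=1$ on $P^+$ and $\lambda=0$ on $P^-$.

Call an edge \emph{long} if $\lambda$ changes by at least $2$ along it. No edge inside $\Phi$ is long. Thus, up to $\tau$, every long edge leaves $U$ and is counted in $\delta$. By \eqref{eq:sharp} and \eqref{eq:height}, there is a positive integer $J=O(1)$ such that both ends of each edge leaving $U$ have labels in $[-J,J]$.

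Let $W_i=\lambda^{-1}(i)$ and $m_i=a(W_i)$. Identifying $W_i$ with its image in $G$, we obtain a partition of $V$ indexed by $\Z/g$. For $J<j<g-J$, no edge jumps over the label $j$. So $G-W_j$ is isomorphic to the subgraph $\{j<\lambda<j+g\}$ of $\tilde G$, and is chordal.

\emph{The associated form.} Reading indices modulo $g$, put
\[
c_i=-\sum_{u\in W_i,\,v\in W_{i+1}}B_{uv}+
\begin{cases}2J\delta&\text{if }-J\le i<J,\\0&\text{otherwise.}\end{cases}
\]
Apply Lemma~\ref{lem:pair}(e) to the images of the edges between $\{\lambda\le i\}$ and $\{\lambda>i\}$. Long edges occur in this cut only for $-J\le i<J$, and contribute at most $\delta$ in absolute value. Hence $c_i\ge0$.

Let $F$ and $q_i$ be as in Lemma~\ref{lem:form}, with $n=g$. If $f$ takes the value $x_i$ on $W_i$, then each long edge $uv$ satisfies
\[
(f_u-f_v)^2\le2J\sum_{i=-J}^{J-1}(x_i-x_{i+1})^2 .
\]
So $F(x)\ge f^\intercal Bf$. In particular, $F(x)\ge0$ if $x_j=0$ for some $J<j<g-J$.

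Let $p_i=(\one_{W_i}^\intercal B\one_{W_i})^{1/2}\le m_i$. Then $0\le q_i^2-p_i^2=O(\delta)$, and $q_i=p_i$ unless $-J\le i\le J$. Thus $\sum_iq_i\le1+O(\sqrt\delta)=1+O(1/g)$, and Lemma~\ref{lem:form} applies. Part (a) gives $q_i=\Theta(1/g)$, so $q_i-p_i=O(g\delta)$. Part (b) then gives
\begin{equation}\label{eq:slack}
0\le\sum_i(m_i-p_i)<\sum_i(q_i-p_i)=O(g\delta).
\end{equation}
In particular, $\delta>0$.

\emph{A better seam.} By \eqref{eq:slack} and Lemma~\ref{lem:form}(a), there is an $i\in[g/4,g/2]$ such that
\[
(m_i-p_i)+(m_{i+1}-p_{i+1})=O(\delta),\qquad |2g^2c_l-1|\le0.01\quad(l=i-1,i,i+1).
\]
On the chordal set $W_i\cup W_{i+1}$, the matrix $B$ is the Gram matrix of vectors $t_u$ with $\|t_u\|=a_u$. For $l=i,i+1$, let $s_l=\sum_{u\in W_l}t_u$. Then
\[
\|s_l\|^2=p_l^2\le c_{l-1}+c_l\le1.01g^{-2},\qquad \langle s_i,s_{i+1}\rangle=-c_i\le-0.495g^{-2}.
\]
The angle between $s_i$ and $s_{i+1}$ is therefore greater than $119^\circ$.

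Let $P_l$ be the set of $u\in W_l$ with $\angle(t_u,s_l)\le10^\circ$. Since
\[
m_l-p_l=\sum_{u\in W_l}a_u\big(1-\cos\angle(t_u,s_l)\big),
\]
we have $a(W_l\setminus P_l)=O(\delta)=O(g^{-2})$. Also $m_l=p_l+O(\delta)=\Theta(1/g)$, so $P_l$ is nonempty. For $u\in P_i$ and $v\in P_{i+1}$, the angle between $t_u$ and $t_v$ exceeds $99^\circ$. Hence $B_{uv}\ne0$, and $u$ and $v$ are adjacent in $G$. They are also adjacent in $\tilde G$, since labels change by at most $2J$ along an edge.

Thus $(\{\lambda>i\},P_i,P_{i+1})$ satisfies (S2). To check (S1), fix $v\in P^+$, and for a vertex $u$ write $\Delta=\hgt(u)-\hgt(v)$. The set $P^+$ has diameter at most $2$, so for $u\in\Phi$, \eqref{eq:height} gives
\[
|\Delta|-2\le d(P^+,u)\le|\Delta|+K .
\]
Vertices of $\Phi$ have $\Delta\ge-O(1)$, vertices outside $U$ have $\Delta\le O(1)$, and vertices of $\tau U$ have $\Delta\ge g-O(1)$. It follows that $\lambda(u)>i$ whenever $\Delta\ge i+2$, and $\lambda(u)\le i$ whenever $\Delta<i-K$. This is (S1), with $b=\hgt(v)+i-K$.

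Every edge leaving $\{\lambda>i\}$ joins $W_{i+1}$ to $W_i$. The new seam therefore has defect at most
\[
a(W_i\setminus P_i)\,m_{i+1}+m_i\,a(W_{i+1}\setminus P_{i+1})=O(\delta/g).
\]
For large $g$ this is less than $\delta$, a contradiction. So no sequence satisfying \eqref{eq:standing} exists, and the theorem follows.
\end{proof}

\section{Applications to Semidefinite Programming}\label{sec:sdp}

Let $G$ have $n$ vertices and finite chordal girth $g\ge g_0$. Let $Q_0,\dots,Q_m$ be symmetric matrices that vanish on the nonedges of $G$. Consider the program
\[
\text{minimize }\langle Q_0,X\rangle\quad\text{subject to}\quad \tr X=1,\quad\langle Q_l,X\rangle=b_l\ \ (1\le l\le m),\quad X\succeq0 .
\]
Let $\alpha$ be its value, and let $\alpha'$ be the value when $X\succeq0$ is relaxed to $X\in\Pos(G)$. The relaxation has polynomial size, because a graph without holes of length $4$ has $O(n^2)$ maximal cliques \cite{Farber}.

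\begin{corollary}
If $I/n$ is feasible, then
\[
\alpha'\le\alpha\le\frac{\alpha'+\eps_g\tr Q_0}{1+n\eps_g}.
\]
For each such graph $G$, some program with $\alpha'<\alpha$ attains the upper bound.
\end{corollary}

\begin{proof}
The inequalities follow by the argument in \cite{BS}: if $X$ is feasible for the relaxation, then by Theorem~\ref{thm:main} the partial matrix $(X+\eps_gI)/(1+n\eps_g)$ has a feasible completion. For sharpness, take $A$ and $Y$ of trace $1$ with equality in \eqref{eq:dual}, and let $m=0$ and $Q_0=Y+\eps_gI$. Then $\alpha'=0$ and $\alpha\ge\eps_g$, while the upper bound equals $\eps_g$.
\end{proof}

\end{document}
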